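\documentclass[reqno,centertags,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain} \newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition} \newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark} \newtheorem{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}

\begin{document}

\title[The energy-critical NLS on $\S\times\S^2$ by linear estimates]{The
energy-critical nonlinear Schr\"odinger equation on $\S\times\S^2$ by linear
estimates}
\author{Claude}
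\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the theorem of Herr and Strunk that the quintic
Schr\"odinger equation on $\S\times\S^2$ has a global, well-posed flow for small
data in $H^1$. The nonlinearity is estimated in $L^1_tH^1_x$ by H\"older's
inequality and two linear estimates for free solutions, both of which are proved
in full. Multi-linear spectral cluster estimates, Strichartz estimates on $\T^2$
and the spaces $U^p$, $V^p$ are not needed.
\end{abstract}
\keywords{Nonlinear Schr\"odinger equation, critical well-posedness, Strichartz
estimates, product manifold}
\subjclass[2020]{35Q55 (Primary); 35R01, 11L15 (Secondary)}
\maketitle

\section{Introduction}\label{sect:intro}
The low regularity theory of nonlinear Schr\"odinger equations on compact
manifolds was begun by Bourgain \cite{B93} on tori and carried to other
geometries by Burq--G\'erard--Tzvetkov \cite{BGT04,BGT05}. On a $3$-dimensional
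manifold $M$, a special role is played by the quintic problem
\begin{equation}\label{eq:nls}
\left\{
\begin{aligned}
i\partial_t u+\Delta u&=F(u):=\pm|u|^4u\\
u\big|_{t=0}&=u_0.
\end{aligned}
\right.
\end{equation}
Its flow formally preserves the $L^2$-norm and the energy
\[
E(u)=\frac12\int_M|\nabla u|^2\,dx\pm\frac16\int_M|u|^6\,dx.
\]
On $\R^3$ the energy is invariant under the scaling of the equation, so $H^1$ is
the critical space.

\medskip

Global well-posedness for small data in $H^1$ was proved by
Herr--Tataru--Tzvetkov \cite{HTT11} on $\T^3$, by Herr \cite{H13} on Zoll
manifolds, and by Herr--Strunk \cite{HS15} on $\S\times\S^2$. Each of these proofs
establishes a critical tri-linear estimate for free solutions and transfers it to
spaces of $U^p$ and $V^p$ type. In \cite{HS15} the tri-linear estimate comes from
Bourgain's scale-invariant Strichartz estimate on $\T^2$, the tri-linear spectral
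cluster estimate of \cite{BGT05}, and almost orthogonality in space and time.
Zhang \cite{Z25} extended this scheme to other products of spheres and tori. On
tori, Killip--Vi\c{s}an \cite{KV16} found a shorter route, still based on $U^p$
and $V^p$, through a scale-invariant bi-linear estimate. On $\S\times\S^2$,
however, the bi-linear estimate in \cite[Theorem~1.1]{Z25} misses scale
invariance by a quarter of a derivative.

\medskip

From now on $M=\S\times\S^2$ with the standard metric, and $x=(\theta,\omega)$.
For a compact interval $\tau$, let $Z(\tau)$ be the space of functions on
$\tau\times M$ for which
\[
\|u\|_{Z(\tau)}:=\inf\bigl\{\|A\|_{L^4(\tau)}+\|B\|_{L^{16}(\tau\times\S)}:
|u(t,\theta,\omega)|\leq A(t)+B(t,\theta)\text{ a.e.}\bigr\}
\]
is finite. We give a new proof of \cite[Theorem~1.1]{HS15}, in the following
form.

\begin{theorem}\label{thm:main}
There exists $\eps_0>0$ such that for either sign and every $u_0\in H^1(M)$ with
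$\|u_0\|_{H^1}<\eps_0$ the problem \eqref{eq:nls} has a mild solution
$u\in C(\R,H^1(M))$ with these properties.
\begin{enumerate}
\item It belongs to $Z(\tau)$ for all compact $\tau$, and it is the only mild
solution in $C(\R,H^1(M))$ which does.
\item For every $T>0$ the map $u_0\mapsto u\in C([-T,T],H^1(M))$ is smooth.
\item If $u_0\in H^s(M)$ for some $s>1$, then $u\in C(\R,H^s(M))$.
\item $|u|^4u\in L^1_{\mathrm{loc}}(\R,H^1(M))$.
\end{enumerate}
\end{theorem}

The uniqueness class in (1) contains the one of \cite{HS15}, see
Section~\ref{sect:uniq}. Large data are covered locally in time, see
Remark~\ref{rem:large}.

\medskip

Our model is the argument on $\R^3$, where free solutions with data in
$\dot H^1$ lie in $L^4_tL^\infty_x$, cp.\ \cite[Section~3]{CKSTT08}, and
\[
\bigl\||u|^4\nabla u\bigr\|_{L^1_tL^2_x}\leq
\|u\|_{L^4_tL^\infty_x}^4\|\nabla u\|_{L^\infty_tL^2_x}.
\]
We do not know whether this $L^4_tL^\infty_x$ bound holds on $M$. The point of
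this paper is that a weaker bound is easy to prove and serves the same purpose.
We cut each dyadic piece of a free solution at a height slightly above its
$H^1$-norm. The large values are caused by refocusing near rational times, and
they can be summed in $L^4_tL^\infty_x$. The small values can be summed in
$L^{16}_{t,\theta}L^\infty_\omega$, with room to spare. Hence free solutions with
data in $H^1$ lie in $Z$. The second part does no harm, because the circle factor
puts $\nabla u$ into $L^4_{t,\theta}L^2_\omega$ without loss of derivatives. The
tri-linear estimate of \cite{HS15} is neither used nor reproved.

\medskip

To our knowledge the estimate in $Z$ and its use in \eqref{eq:nls} are new, but
the individual tools are not. The level set argument with a truncated divisor
function is due to Bourgain \cite{B89,B93}, and our version is close to
\cite[Section~2]{KV16}. Zhang \cite{Z21} used integral formulas for spherical
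functions to reduce Schr\"odinger kernels to Weyl sums. The counting argument in
Lemma~\ref{lem:small} follows \cite[Sections~4--5]{BGT05}.
Lemma~\ref{lem:circle} is Zygmund's inequality \cite{Zy74} with values in
$L^2(\S^2)$, and this vector-valued view of a product manifold was used by
Tzvetkov--Visciglia \cite{TV12}. The dyadic summation in $L^4_tL^\infty_x$ is the
Euclidean one from \cite{CKSTT08}.

\medskip

After fixing notation, we prove the linear estimates in Section~\ref{sect:lin}.
Section~\ref{sect:funct} contains the nonlinear estimate and the proof of
Theorem~\ref{thm:main}. Section~\ref{sect:uniq}, on which that proof does not
depend, compares the uniqueness classes.

\subsection*{Notation}
The measures on $\S=\R/2\pi\Z$ and $\S^2$ are normalized to have mass one. Every
$f\in L^2(M)$ has an orthogonal expansion
\[
f=\sum_{(m,n)\in\Z\times\N_0}e^{im\theta}Y_{m,n}(\omega),
\]
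where $Y_{m,n}$ is a spherical harmonic of degree $n$. The operator $-\Delta$
multiplies the $(m,n)$-th term by $\lambda_{m,n}=m^2+n^2+n$, and
$\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|_{L^2}$.

The letters $N,L$ denote dyadic numbers $1,2,4,\ldots$. Let $\sE_N$ be the space
of those $f$ which contain only terms with $|m|<N$ and $n<N$, and let
$P_{\leq N}$ be the orthogonal projector onto it. We set $P_1=P_{\leq1}$ and
$P_N=P_{\leq N}-P_{\leq N/2}$ for $N\geq2$, so that
$\|f\|_{H^s}^2\sim\sum_NN^{2s}\|P_Nf\|_{L^2}^2$. These projectors commute with
complex conjugation. We will use the two functions
\[
f^*:=\sum_N|P_Nf|,\qquad f^{[s]}:=\Bigl(\sum_NN^{2s}|P_Nf|^2\Bigr)^{\frac12}.
\]
Finally, $\T=\R/\Z$, and $\|\alpha\|_\T$ is the distance from $\alpha$ to $\Z$.
Throughout, $\tau_0=[0,2\pi]$ and $\eta=\frac1{100}$.

\section{The linear estimates for free solutions}\label{sect:lin}

The goal of this section is the estimate in $Z(\tau_0)$,
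Proposition~\ref{prop:lin}. We first list the classical facts which enter.

From arithmetic we need Dirichlet's approximation theorem, the bound
$d(k)\ls_\eps k^\eps$ for the number of divisors of $k$, and the fact that $k$
has at most $4d(k)$ representations as a sum of two squares, see
\cite[Theorems~315 and~278]{HW}.

The projector $\Pi_n$ onto spherical harmonics of degree $n$ has the kernel
$(2n+1)\mathcal L_n(\omega\cdot\omega')$, where $\mathcal L_n$ is the Legendre
polynomial with $\mathcal L_n(1)=1$. Laplace's formula and Bernstein's inequality
\cite[(4.8.10) and Theorem~7.3.3]{Sz} state that
\begin{align}
\mathcal L_n(\cos\gamma)&=\frac1\pi\int_0^\pi(\cos\gamma+i\sin\gamma\cos y)^n\,dy,
\label{eq:laplace}\\
|\mathcal L_n(\cos\gamma)|&\leq(n\sin\gamma)^{-\frac12}\qquad(n\geq1,\ 0<\gamma<\pi).
\label{eq:bernstein}
\end{align}
The harmonics of degree less than $N$ span the restrictions to $\S^2$ of the
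polynomials of degree less than $N$. For such a polynomial $Y$, and for
$f\in\sE_N$, the Cauchy--Schwarz inequality and $\sum_{n<N}(2n+1)=N^2$ give
\begin{equation}\label{eq:sup}
\|Y\|_{L^\infty(\S^2)}\leq N\|Y\|_{L^2(\S^2)},\qquad
\|f\|_{L^\infty(M)}^2\leq2N^3\|f\|_{L^2(M)}^2.
\end{equation}

\medskip

The first estimate will be applied to the factor which carries the derivative.

\begin{lemma}\label{lem:circle}
For all $f\in L^2(M)$ we have
$\|e^{it\Delta}f\|_{L^4(\tau_0\times\S,L^2(\S^2))}\ls\|f\|_{L^2}$.
\end{lemma}
\begin{proof}
We may assume that $f=\sum_me^{im\theta}f_m(\omega)$ is a finite sum. As the
Schr\"odinger group of $\S^2$ is unitary,
\[
\|e^{it\Delta}f(\theta,\cdot)\|_{L^2(\S^2)}^2
=\|f\|_{L^2}^2+\sum_{m\neq m'}\langle f_m,f_{m'}\rangle\,
e^{i(m-m')\theta-i(m^2-m'^2)t}.
\]
For $m\neq m'$ the pair $(m-m',m^2-m'^2)$ determines $(m,m')$. By Plancherel's
identity the $L^2(\tau_0\times\S)$-norm of the right hand side is
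$\ls\|f\|_{L^2}^2$.
\end{proof}

The next lemma will control the small values. What matters is only that the
exponent of $N$ is less than $4$.

\begin{lemma}\label{lem:small}
For all $f\in\sE_N$ we have
\[
\int_{\tau_0\times\S}\|e^{it\Delta}f(\theta,\cdot)\|_{L^\infty(\S^2)}^4
\,dt\,d\theta\ls N^{\frac{19}5}\|f\|_{L^2}^4.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:bernstein}, the kernel of $\Pi_n$, $n<N$, has norm $\ls N^{1/2}$ in
$L^3(\S^2)$ with respect to either variable. Young's inequality gives
$\|\Pi_n\|_{L^{6/5}\to L^6}\ls N^{1/2}$, hence
$\|\Pi_n\|_{L^2\to L^6}\ls N^{1/4}$. By H\"older's inequality we obtain a crude
form of Sogge's bound \cite{S88},
\begin{equation}\label{eq:sogge}
\|Y_{m,n}\|_{L^4}\leq\|Y_{m,n}\|_{L^2}^{\frac14}\|Y_{m,n}\|_{L^6}^{\frac34}
\ls N^{\frac3{16}}\|Y_{m,n}\|_{L^2}.
\end{equation}

Given $\xi$ and $\mu$, the system $m_1+m_2=\xi$,
$\lambda_{m_1,n_1}+\lambda_{m_2,n_2}=\mu$ has $\ls N^{1+\eps}$ solutions with
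$|m_j|,n_j<N$. Indeed, each choice of $m_1$ determines $m_2$ and the integer
$(2n_1+1)^2+(2n_2+1)^2\leq8N^2$. Let $u=e^{it\Delta}f$ and fix $\omega$.
Plancherel's identity for $u^2$ and Cauchy--Schwarz yield
\[
\int_{\tau_0\times\S}|u(t,\theta,\omega)|^4\,dt\,d\theta
\ls N^{1+\eps}\Bigl(\sum_{m,n}|Y_{m,n}(\omega)|^2\Bigr)^2.
\]
We integrate in $\omega$ and use Minkowski's inequality and \eqref{eq:sogge} to
get $\|u\|_{L^4(\tau_0\times M)}^4\ls N^{\frac74+\eps}\|f\|_{L^2}^4$. Finally,
\eqref{eq:sup} applied to $u^2$ gives
$\|u\|_{L^\infty(\S^2)}^4\leq4N^2\|u\|_{L^4(\S^2)}^4$ for each $(t,\theta)$, and
we take $\eps=\frac1{20}$.
\end{proof}

For the large values we need a bound on the kernel of $e^{it\Delta}P_{\leq N}$,
\[
K_N(t,x,x')=\sum_{|m|<N}e^{im(\theta-\theta')-im^2t}\,
\sum_{0\leq n<N}(2n+1)e^{-in(n+1)t}\mathcal L_n(\omega\cdot\omega').
\]
It is expressed through the function
$\varphi(\beta):=\min\{1,(N^2\|\beta\|_\T)^{\eta-1}\}$.

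\begin{lemma}\label{lem:kernel}
For all $N$ and $\alpha\in\R$ there are integers $a$ and $q\geq1$ such that
\[
\sup_{x,x'}|K_N(2\pi\alpha,x,x')|\ls
N^2\log(2N)+\frac{N^3}q\,\varphi\Bigl(\alpha-\frac aq\Bigr).
\]
\end{lemma}
\begin{proof}
Let $t=2\pi\alpha$, and let $W$ be the supremum of
$|\sum_{k\in J}e^{i(k\nu-k^2t)}|$ over $\nu\in\R$ and all sets $J$ of at most
$2N$ consecutive integers. The first factor of $K_N$ is bounded by $W$. By
\eqref{eq:laplace}, the second factor is an average of values of the polynomial
$\sum_{n<N}(2n+1)e^{-in(n+1)t}z^n$ on the disc $|z|\leq1$. On $|z|=1$ this
polynomial is bounded by $2NW$, by partial summation. The maximum principle gives
$|K_N|\leq2NW^2$.

It remains to prove Weyl's inequality. Expanding the square and summing geometric
series, we find
\[
W^2\ls\sum_{|h|<2N}\min\{N,\|2h\alpha\|_\T^{-1}\}
\leq\sum_{|h|\leq4N}\min\{N,\|h\alpha\|_\T^{-1}\}.
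\]
By Dirichlet's theorem, $\alpha=\frac aq+\beta$ with $(a,q)=1$, $1\leq q\leq8N$
and $|\beta|\leq\frac1{8Nq}$. Thus $|h\beta|\leq\frac1{2q}$ in the last sum. If
$q\nmid h$, then $\|h\alpha\|_\T\geq\frac12\|ha/q\|_\T$. These terms and $h=0$
contribute $\ls N+(\frac Nq+1)q\log(2q)\ls N\log(2N)$. If $h=\pm rq$ with
$r\geq1$, then $\|h\alpha\|_\T=rq|\beta|$. These terms contribute at most
\[
2\sum_{1\leq r\leq4N/q}\min\bigl\{N,N^\eta(rq|\beta|)^{\eta-1}\bigr\}
\ls\frac{N^2}q\varphi(\beta).\qedhere
\]
\end{proof}

The following bound is scale-invariant. Here, what matters is that the exponent
$\frac{13}4$ is less than $4$.

\begin{lemma}\label{lem:large}
Let $f\in\sE_N$, $\|f\|_{L^2}=1$ and $\lambda\geq N^{1+\eta}$. Then
\[
\bigl|\{t\in\tau_0:\|e^{it\Delta}f\|_{L^\infty(M)}>\lambda\}\bigr|
\ls N^{-2}\bigl(N^{\frac32}/\lambda\bigr)^{\frac{13}4}.
\]
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of $\alpha\in\T$ for which $t=2\pi\alpha$ has this
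property. By \eqref{eq:sup} we may assume $\lambda^2\leq2N^3$. The claim is then
trivial for bounded $N$, so let $N$ be large.

\emph{Step 1.} For $\alpha\in\Omega$ choose $x_\alpha$, measurably, with
$|e^{2\pi i\alpha\Delta}f(x_\alpha)|>\lambda$. This value equals
$|\langle f,k_\alpha\rangle|$, where
$k_\alpha=\overline{K_N(2\pi\alpha,x_\alpha,\cdot)}$. Hence
$\lambda|\Omega|\leq\|\int_\Omega c_\alpha k_\alpha\,d\alpha\|_{L^2}$ for
suitable $c_\alpha$ of modulus one, and so
\begin{equation}\label{eq:tt}
\lambda^2|\Omega|^2\leq\int_\Omega\int_\Omega
|K_N(2\pi(\alpha-\alpha'),x_\alpha,x_{\alpha'})|\,d\alpha\,d\alpha'.
\end{equation}
For any $Q\geq1$, Lemma~\ref{lem:kernel} implies
\begin{equation}\label{eq:major}
|K_N(2\pi\alpha,x,x')|\ls N^2\log(2N)+\frac{N^3}Q+N^3G(\alpha),
\end{equation}
where
\[
G(\alpha):=\sum_{1\leq q\leq Q}\frac1q\sum_{a=1}^q\varphi\Bigl(\alpha-\frac aq\Bigr).
\]

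\emph{Step 2.} The Fourier coefficients of $G$ are
$\widehat G(j)=\widehat\varphi(j)\,\#\{q\leq Q:q\mid j\}$. In particular
$\widehat G(0)\ls QN^{2\eta-2}$. Since $\varphi$ is a superposition of
characteristic functions of intervals centered at $0$, for $j\neq0$ we have
\[
|\widehat\varphi(j)|\ls\int_0^{1/(2|j|)}\varphi(\beta)\,d\beta
\ls N^{-2}\psi\bigl(|j|/N^2\bigr),\qquad\psi(y):=\min\{y^{-\eta},y^{-1}\}.
\]
The function $\psi^3$ is decreasing and integrable on $(0,\infty)$. Therefore the
sum of $|\widehat\varphi(j)|^3$ over the non-zero multiples $j$ of an integer
$\ell\geq1$ is $\ls N^{-4}\ell^{-1}$. Expanding the cube of the counting
function, we obtain
\[
\sum_{j\neq0}|\widehat G(j)|^3
\ls\sum_{q_1,q_2,q_3\leq Q}\frac{N^{-4}}{\lcm(q_1,q_2,q_3)}
\leq N^{-4}\sum_{\ell\leq Q^3}\frac{d(\ell)^3}\ell\ls N^{-4}Q^{\frac14}.
\]
Also, $\sum_j|\widehat{\chi_\Omega}(j)|^3\leq
|\Omega|\sum_j|\widehat{\chi_\Omega}(j)|^2=|\Omega|^2$. By H\"older's inequality,
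\begin{align*}
\int_\Omega\int_\Omega G(\alpha-\alpha')\,d\alpha\,d\alpha'
&=\sum_j\widehat G(j)|\widehat{\chi_\Omega}(j)|^2\\
&\ls QN^{2\eta-2}|\Omega|^2+N^{-\frac43}Q^{\frac1{12}}|\Omega|^{\frac43}.
\end{align*}

\emph{Step 3.} Together with \eqref{eq:tt} and \eqref{eq:major} this gives, for
an absolute constant $C\geq1$,
\[
\lambda^2|\Omega|^2\leq
C\Bigl(N^2\log(2N)+\frac{N^3}Q+QN^{1+2\eta}\Bigr)|\Omega|^2
+CN^{\frac53}Q^{\frac1{12}}|\Omega|^{\frac43}.
\]
Take $Q=4CN^3/\lambda^2\geq1$. The middle term in the bracket equals
$\lambda^2/(4C)$. Because $\lambda\geq N^{1+\eta}$, the other two are
$\ls N^{-\eta}\lambda^2$. For large $N$ the bracket can thus be absorbed on the
left. What remains is $|\Omega|^{2/3}\ls N^{-4/3}Q^{13/12}$, which is the claim.
\end{proof}

\begin{prop}\label{prop:lin}
For every $f\in H^1(M)$ there are functions $A_f(t)\geq0$ and
$B_f(t,\theta)\geq0$, jointly Borel measurable in $f$ and their arguments, such
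that $(e^{it\Delta}f)^*\leq A_f+B_f$ and
\[
\|A_f\|_{L^4(\tau_0)}+\|B_f\|_{L^{16}(\tau_0\times\S)}\ls\|f\|_{H^1}.
\]
\end{prop}
\begin{proof}
Let $u_N=e^{it\Delta}P_Nf$ and $c_N=N\|P_Nf\|_{L^2}$. We cut at the height
$N^\eta c_N$, that is, we set
\begin{align*}
A_N(t)&=\begin{cases}
\|u_N(t)\|_{L^\infty(M)}&\text{if this norm exceeds }N^\eta c_N,\\
0&\text{otherwise,}\end{cases}\\
B_N(t,\theta)&=\min\bigl\{\|u_N(t,\theta,\cdot)\|_{L^\infty(\S^2)},\,N^\eta c_N\bigr\}.
\end{align*}
Then $|u_N|\leq A_N+B_N$, and we define $A_f=\sum_NA_N$ and $B_f=\sum_NB_N$.

By Lemma~\ref{lem:small},
\[
\|B_N\|_{L^{16}}^{16}\ls(N^\eta c_N)^{12}N^{-\frac15}c_N^4=N^{-\frac2{25}}c_N^{16}.
\]
Summing a geometric series gives $\|B_f\|_{L^{16}}\ls\|f\|_{H^1}$.

If $\|P_Nf\|_{L^2}=1$, then Lemma~\ref{lem:large} gives
$|\{A_N>\lambda\}|\ls N^{-2}(N^{3/2}/\lambda)^{13/4}$ for all $\lambda>0$,
because this set is the same for all $0<\lambda\leq N^{1+\eta}$. Moreover,
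$A_N\leq2N^{3/2}$ by \eqref{eq:sup}. We integrate in $\lambda$ and use
homogeneity to obtain
\[
\|A_N\|_{L^p(\tau_0)}\ls_p N^{\frac12-\frac2p}c_N\qquad\text{for }p>\tfrac{13}4.
\]
Consequently, by H\"older's inequality and Schur's test,
\begin{align*}
\|A_f\|_{L^4}^2=\|A_f^2\|_{L^2}
&\leq2\sum_{L\leq N}\|A_L\|_{L^{14/3}}\|A_N\|_{L^{7/2}}\\
&\ls\sum_{L\leq N}\Bigl(\frac LN\Bigr)^{\frac1{14}}c_Lc_N\ls\|f\|_{H^1}^2.\qedhere
\end{align*}
\end{proof}

\section{Function spaces and the nonlinear estimate}\label{sect:funct}

The iteration takes place in the space of solutions of the linear equation with
integrable right hand side. In this section $\tau=[a,b]$ is a subinterval of
$\tau_0$, and no constant depends on it.

\begin{definition}
Let $s\geq0$.
\begin{enumerate}
\item $D^s(\tau)$ is the Banach space of all functions
\begin{equation}\label{eq:rep}
u(t)=e^{it\Delta}\Bigl(g_0+\int_a^tg(t')\,dt'\Bigr),\qquad
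g_0\in H^s,\quad g\in L^1(\tau,H^s),
\end{equation}
with the norm
\[
\|u\|_{D^s}:=\|g_0\|_{H^s}+\|g\|_{L^1H^s}
=\|u(a)\|_{H^s}+\|(i\partial_t+\Delta)u\|_{L^1H^s}.
\]
\item $S(\tau)$ is the space with the norm
\[
\|v\|_{S}:=\|v\|_{L^\infty(\tau,L^2(M))}+\|v\|_{L^4(\tau\times\S,L^2(\S^2))}.
\]
\end{enumerate}
\end{definition}

Clearly $D^s(\tau)\subset C(\tau,H^s)$ and
$\sup_t\|u(t)\|_{H^s}\leq\|u\|_{D^s}$. The $Z$-norm is monotone in $|u|$. If
$u\in Z(\tau_0)$, then $\|u\|_{Z(\tau)}\to0$ as $|\tau|\to0$, uniformly in the
position of $\tau$, by absolute continuity of the integrals of $A^4$ and
$B^{16}$.

The spaces $Z$ and $S$ are matched to each other. For $A=A(t)$ and
$B=B(t,\theta)$, H\"older's inequality gives
\begin{align*}
\|A^4v\|_{L^1_tL^2_x}&\leq\|A\|_{L^4}^4\|v\|_{L^\infty_tL^2_x},\\
\|B^4v\|_{L^1_tL^2_x}&\ls\|B^4v\|_{L^2_{t,x}}
\leq\|B\|_{L^{16}}^4\|v\|_{L^4_{t,\theta}L^2_\omega}.
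\end{align*}
By $|w_1w_2w_3w_4|\leq\sum_j|w_j|^4$ and homogeneity, it follows that
\begin{equation}\label{eq:holder}
\|w_1w_2w_3w_4\,v\|_{L^1(\tau,L^2)}\ls\|v\|_{S(\tau)}\prod_{j=1}^4\|w_j\|_{Z(\tau)}.
\end{equation}

The estimates of Section~\ref{sect:lin} pass to $D^s$ by Minkowski's inequality.

\begin{prop}\label{prop:transfer}
On $\tau$ we have, for $s\geq0$,
\[
\|u^*\|_Z\ls\|u\|_{D^1},\qquad\|u\|_S\ls\|u\|_{D^0},\qquad
\|u^{[s]}\|_S\ls\|u\|_{D^s}.
\]
\end{prop}
\begin{proof}
For $u$ as in \eqref{eq:rep}, Proposition~\ref{prop:lin} gives
\[
u^*\leq\Bigl(A_{g_0}+\int_\tau A_{g(t')}\,dt'\Bigr)
+\Bigl(B_{g_0}+\int_\tau B_{g(t')}\,dt'\Bigr),
\]
and the first bound follows. In the same way the second one follows from
Lemma~\ref{lem:circle} and the unitarity of $e^{it\Delta}$. All exponents in $S$
are at least $2$, hence
\[
\|u^{[s]}\|_S^2\ls\sum_NN^{2s}\|P_Nu\|_S^2
\ls\sum_NN^{2s}\|P_Nu\|_{D^0}^2\ls\|u\|_{D^s}^2.\qedhere
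\]
\end{proof}

\begin{prop}\label{prop:nonl}
Let $s\geq1$ and $u_1,\ldots,u_5\in D^s(\tau)$, and let each $\widetilde{u_j}$ be
one of $u_j$, $\overline{u_j}$. Then
\[
\Bigl\|\prod_{j=1}^5\widetilde{u_j}\Bigr\|_{L^1(\tau,H^s)}
\ls_s\sum_{j=1}^5\|u_j\|_{D^s(\tau)}\prod_{k\neq j}\|u_k^*\|_{Z(\tau)}.
\]
\end{prop}
\begin{proof}
Fix $t$. Let $R_N$ be the sum of the products $\prod_jP_{N_j}\widetilde{u_j}$
with $\max_jN_j=N$. Since $H^1\subset L^6$, the series $\sum_NR_N$ converges to
$\prod_j\widetilde{u_j}$ in $L^{6/5}$. We have
\[
R_N\in\sE_{8N},\qquad|R_N|\leq\sum_j|P_Nu_j|\prod_{k\neq j}u_k^*.
\]
The first property gives
\[
L^s\Bigl\|P_L\prod_j\widetilde{u_j}\Bigr\|_{L^2}
\leq\sum_{N\geq L/8}\Bigl(\frac LN\Bigr)^sN^s\|R_N\|_{L^2}.
\]
By Schur's test and the second property,
\[
\Bigl\|\prod_j\widetilde{u_j}\Bigr\|_{H^s}
\ls_s\Bigl(\sum_NN^{2s}\|R_N\|_{L^2}^2\Bigr)^{\frac12}
\ls\sum_j\Bigl\|u_j^{[s]}\prod_{k\neq j}u_k^*\Bigr\|_{L^2}.
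\]
Now integrate in $t$ and apply \eqref{eq:holder} and
Proposition~\ref{prop:transfer}.
\end{proof}

In particular, $F$ is a continuous real polynomial map from $D^1(\tau)$ to
$L^1(\tau,H^1)$, and
\begin{equation}\label{eq:lip}
\|F(u)-F(v)\|_{L^1H^1}\ls\bigl(\|u\|_{D^1}^4+\|v\|_{D^1}^4\bigr)\|u-v\|_{D^1}.
\end{equation}
A mild solution is a continuous $H^1$-valued solution of
\begin{equation}\label{eq:int}
u=\Phi(u):=e^{it\Delta}u_0-i\sI(F(u)),\qquad
\sI(h)(t):=\int_0^te^{i(t-t')\Delta}h(t')\,dt'.
\end{equation}
The integral exists in $H^{-1}$, because $F$ maps $H^1$ continuously to
$L^{6/5}\subset H^{-1}$. Note that
$\|\sI(h)\|_{D^s(\tau_0)}=\|h\|_{L^1(\tau_0,H^s)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Existence on $\tau_0$.} By \eqref{eq:lip} there is $\rho>0$ such
that, for $\|u_0\|_{H^1}<\rho$, the map $\Phi$ is a contraction with constant
$\frac12$ of the closed ball of radius $2\rho$ in $D^1(\tau_0)$. Its fixed point
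$u$ satisfies $F(u)\in L^1(\tau_0,H^1)$, and $u\in Z(\tau_0)$ because
$|u|\leq u^*$. As $\Phi$ is a continuous polynomial in $(u_0,u)$, the implicit
function theorem shows that $u_0\mapsto u\in D^1(\tau_0)$ is smooth.

\emph{Step 2: Uniqueness.} Let $u,v\in C(\tau_0,H^1)\cap Z(\tau_0)$ be mild
solutions, of any size, with $u(a)=v(a)$. Both lie in $S(\tau_0)$, since
$H^1(M)\subset L^\infty(\S,L^2(\S^2))$. On $\tau=[a,b]$,
Proposition~\ref{prop:transfer} and \eqref{eq:holder} give
\[
\|u-v\|_{S}\ls\|F(u)-F(v)\|_{L^1L^2}
\ls\bigl(\|u\|_{Z(\tau)}^4+\|v\|_{Z(\tau)}^4\bigr)\|u-v\|_{S}.
\]
Hence $u=v$ on $\tau$ if $|\tau|$ is below a threshold independent of $a$. Equal
initial data therefore give $u=v$ on $\tau_0$.

\emph{Step 3: Higher regularity.} Let $u$ be as in Step~1 and $u_0\in H^s$. The
iterates $v_k=\Phi^k(0)$ converge to $u$ in $D^1(\tau_0)$, and they lie in
$D^s(\tau_0)$ by Proposition~\ref{prop:nonl}. Divide $\tau_0$ into finitely many
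intervals $\tau=[a,b]$ on which $\|u^*\|_{Z(\tau)}$ is sufficiently small,
depending on $s$. Since $v_k^*\leq u^*+(v_k-u)^*$, the norms
$\|v_k^*\|_{Z(\tau)}$ are also small for large $k$, and then
Proposition~\ref{prop:nonl} gives
\[
\|v_{k+1}\|_{D^s(\tau)}\leq\|v_{k+1}(a)\|_{H^s}+\tfrac12\|v_k\|_{D^s(\tau)}.
\]
Treating the intervals from left to right, we see that $(v_k)$ is bounded in each
$D^s(\tau)$. Thus $F(v_k)$ is bounded in $L^1(\tau_0,H^s)$, and it converges to
$F(u)$ in $L^1(\tau_0,H^1)$. Fatou's lemma gives $F(u)\in L^1(\tau_0,H^s)$, so
$u\in C(\tau_0,H^s)$.

\emph{Step 4: Conservation laws.} For $u$ as in Step~1 we have
$\frac d{dt}\|u\|_{L^2}^2=2\Re\langle-iF(u),u\rangle=0$. Let $w=P_{\leq N}u$.
From $-\Delta w=i\partial_tw-P_{\leq N}F(u)$ we obtain
\[
E(w(t))-E(w(0))=\Re\int_0^t\langle F(w)-P_{\leq N}F(u),\partial_tw\rangle\,dt'.
\]
Here $\partial_tw$ is bounded in $L^\infty H^{-1}$, uniformly in $N$. As
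$N\to\infty$ we have $w\to u$ in $D^1$, so $F(w)-P_{\leq N}F(u)\to0$ in $L^1H^1$
by \eqref{eq:lip}. Hence $E(u)$ is constant.

\emph{Step 5: Globalization.} By Sobolev's inequality, after decreasing $\rho$,
the conserved quantity $E(f)+\frac12\|f\|_{L^2}^2$ lies between
$\frac14\|f\|_{H^1}^2$ and $\|f\|_{H^1}^2$ whenever $\|f\|_{H^1}\leq2\rho$. Let
$\eps_0=\rho/2$ and $\|u_0\|_{H^1}<\eps_0$. Then
$\|u(t)\|_{H^1}\leq2\|u_0\|_{H^1}<\rho$ on $\tau_0$. Thus Step~1 applies again at
time $2\pi$, and the same bound holds on the next interval. By induction, and by
the symmetry $u(t)\mapsto\overline{u(-t)}$, we obtain a solution on $\R$.
Assertions (1)--(4) follow from Steps~1--3, applied on finitely many consecutive
intervals.
\end{proof}

\begin{remark}\label{rem:large}
Let $\|u_0\|_{H^1}\leq R$ with $R\geq1$. Choose $\delta>0$ with $R\delta^3$
small, and $\tau=[0,T]$ with $\|(e^{it\Delta}u_0)^*\|_{Z(\tau)}\leq\delta$. On
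the ball $\|u-e^{it\Delta}u_0\|_{D^1(\tau)}\leq\delta$ we have
$\|u^*\|_{Z(\tau)}\ls\delta$. By Proposition~\ref{prop:nonl}, on this ball
$F\colon D^1\to L^1H^1$ has size $O(R\delta^4)$ and Lipschitz constant
$O(R\delta^3)$. So $\Phi$ is a contraction, and local well-posedness for large
data follows as in Steps~1--3.
\end{remark}

\section{On the uniqueness class}\label{sect:uniq}

The solutions in \cite{HS15} are constructed in a space $X^1(\tau)$ built on
$U^2$. We check that $X^1(\tau)\subset Z(\tau)$ for $\tau\subset\tau_0$. Longer
intervals are finite unions of translates of such $\tau$.

For $u\in X^1$, the embedding $U^2\subset V^2$ applied to each dyadic piece shows
that $v=e^{-it\Delta}u$ is a right-continuous $H^1$-valued function of bounded
$2$-variation. By the embedding $V^2\subset U^4$, see \cite[Section~2]{HHK09},
the function $v$ is an $\ell^1$-combination of step functions
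$\sum_k\chi_{I_k}f_k$ with disjoint intervals $I_k$ and
$\sum_k\|f_k\|_{H^1}^4=1$. For each of these,
\[
\Bigl|\sum_k\chi_{I_k}e^{it\Delta}f_k\Bigr|
\leq\sum_k\chi_{I_k}A_{f_k}+\sum_k\chi_{I_k}B_{f_k}.
\]
By Proposition~\ref{prop:lin} and $\ell^4\subset\ell^{16}$, the two sums on the
right have norm $\ls1$ in $L^4(\tau)$ and $L^{16}(\tau\times\S)$, respectively.
Hence $u\in Z(\tau)$. Theorem~\ref{thm:main} therefore includes uniqueness in
$X^1$, and its solutions coincide with those of \cite{HS15}.

\begin{thebibliography}{99}

\bibitem{B89} J.~Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J.
Math. \textbf{67} (1989), 291--311.

\bibitem{B93} J.~Bourgain, \emph{Fourier transform restriction phenomena for
certain lattice subsets and applications to nonlinear evolution equations. I.
Schr\"odinger equations}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{BGT04} N.~Burq, P.~G\'erard, and N.~Tzvetkov, \emph{Strichartz
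inequalities and the nonlinear Schr\"odinger equation on compact manifolds},
Amer. J. Math. \textbf{126} (2004), 569--605.

\bibitem{BGT05} N.~Burq, P.~G\'erard, and N.~Tzvetkov, \emph{Multilinear
eigenfunction estimates and global existence for the three dimensional nonlinear
Schr\"odinger equations}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005),
255--301.

\bibitem{CKSTT08} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao,
\emph{Global well-posedness and scattering for the energy-critical nonlinear
Schr\"odinger equation in $\R^3$}, Ann. of Math. (2) \textbf{167} (2008),
767--865.

\bibitem{HHK09} M.~Hadac, S.~Herr, and H.~Koch, \emph{Well-posedness and
scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire \textbf{26} (2009), 917--941.

\bibitem{HW} G.~H. Hardy and E.~M. Wright, \emph{An introduction to the theory of
numbers}, 5th ed., Oxford University Press, 1979.

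\bibitem{H13} S.~Herr, \emph{The quintic nonlinear Schr\"odinger equation on
three-dimensional Zoll manifolds}, Amer. J. Math. \textbf{135} (2013),
1271--1290.

\bibitem{HS15} S.~Herr and N.~Strunk, \emph{The energy-critical nonlinear
Schr\"odinger equation on a product of spheres}, Math. Res. Lett. \textbf{22}
(2015), 741--761, arXiv:1403.7965.

\bibitem{HTT11} S.~Herr, D.~Tataru, and N.~Tzvetkov, \emph{Global well-posedness
of the energy-critical nonlinear Schr\"odinger equation with small initial data
in $H^1(\T^3)$}, Duke Math. J. \textbf{159} (2011), 329--349.

\bibitem{KV16} R.~Killip and M.~Vi\c{s}an, \emph{Scale invariant Strichartz
estimates on tori and applications}, Math. Res. Lett. \textbf{23} (2016),
445--472, arXiv:1409.3603.

\bibitem{S88} C.~D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters
for second-order elliptic operators on compact manifolds}, J. Funct. Anal.
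\textbf{77} (1988), 123--138.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math.
Soc. Colloq. Publ., vol.~23, 1975.

\bibitem{TV12} N.~Tzvetkov and N.~Visciglia, \emph{Small data scattering for the
nonlinear Schr\"odinger equation on product spaces}, Comm. Partial Differential
Equations \textbf{37} (2012), 125--135.

\bibitem{Z21} Y.~Zhang, \emph{Schr\"odinger equations on compact globally
symmetric spaces}, J. Geom. Anal. \textbf{31} (2021), arXiv:2005.00429.

\bibitem{Z25} Y.~Zhang, \emph{Local well-posedness for nonlinear Schr\"odinger
equations on compact product manifolds}, arXiv:2503.09442.

\bibitem{Zy74} A.~Zygmund, \emph{On Fourier coefficients and transforms of
functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
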